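\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\CR{{\mathcal R}^\infty}
\newcommand\CF{{\mathcal F}}
\newcommand\CD{{\mathcal D}}
\newcommand\CL{{\mathcal L}}
\newcommand\CT{{\mathcal T}}
\newcommand\Vop{{\mathcal V}_{op}}
\newcommand\KK{{\mathbb K}}
\newcommand\bL{\bar{\mathcal L}}

\title[At most four variational operators]{A Non-Linearizable Scalar Evolution Equation has at most Four Variational Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_t=K(t,x,u,\ldots,u_n)$, $n\geq2$, be an analytic evolution equation which no differential substitution maps onto a linear one. We prove that its space $H^{1,2}(\CR)$ of variational, or symplectic, operators has dimension at most four, and that every such operator has order at most $24n+16$. Dimension four occurs. The excluded equations of odd order are recognized by a finite test and are classified. As an application, the Schwarzian KdV equation has exactly two independent variational operators, as was suggested by Fels and Yasar.
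\end{abstract}

\maketitle

\section{Introduction}

Given a scalar evolution equation $\Delta=u_t-K(t,x,u,u_x,\ldots,u_n)=0$, the variational operator problem asks for all total differential operators $S=\sum s_i(t,x,u,u_x,\ldots)D_x^i$ such that
\begin{equation}\label{VOP}
S(\Delta)={\bf E}(L)
\end{equation}
for some Lagrangian $L$. This extension of the multiplier problem \cite{AT} was studied by Fels and Yasar \cite{FY}. They identified the space $\Vop$ of solutions with the cohomology $H^{1,2}(\CR)$ of the variational bicomplex on the equation manifold $\CR$, and with the space of symplectic operators \cite{Do} for which the equation is Hamiltonian.

For operators of a fixed order, \eqref{VOP} is a linear overdetermined system. The difficulty is that the order is not known in advance. The dimension of $H^{1,2}(\CR)$ was left open for the examples in \cite{FY}, where computations suggested the value $2$ for the Schwarzian KdV equation. The family
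\begin{equation}\label{four}
u_t=-\frac{1}{2u_{xxx}^2}-\epsilon x^3
\end{equation}
shows what can happen. For $\epsilon=0$ there are variational operators of all odd orders $k\geq3$. For $\epsilon=1$ there are operators of orders $3,5,7,9$, and these turn out to be a basis.

If $y$ is a function on $\CR$ with $D_xy\neq0$, let $D_y$ and $T_y$ be the total derivatives for the independent variables $y$ and $t$. We call the equation {\bf linearizable} if on some open subset of $\CR$ there are such a $y$ and a function $v$ with $dt\wedge dy\wedge dv\neq0$ and
\begin{equation}\label{lin}
T_yv=\Lambda v,\qquad \Lambda=\sum\lambda_i(t,y)D_y^i .
\end{equation}
In other words, a differential substitution maps the equation onto a linear one. Functions are real analytic throughout; see Remark \ref{smooth} for operators with smooth coefficients.

Sections \ref{prelim} and \ref{canon} set up a calculus of multilinear symbols and give a canonical form for the second derivative of $K$. This is used in Sections \ref{cubic} and \ref{quartic} to prove our main theorem.

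\begin{Theorem}\label{main}
Let $u_t=K(t,x,u,\ldots,u_n)$, $n\geq2$, be an evolution equation which is not linearizable.
\begin{enumerate}
\item $\dim H^{1,2}(\CR)=\dim\Vop\leq4$.
\item Every variational operator has order at most $24n+16$.
\end{enumerate}
\end{Theorem}

No integrability, polynomiality or homogeneity is assumed, and both the equation and the operators may depend on $t$ and $x$. Equation \eqref{four} with $\epsilon=1$ shows that (1) is sharp. The constants in (2) have not been optimized, but the bound cannot be smaller than $n$ when $n$ is odd (Examples \ref{ex4} and \ref{exn}).

Equations of even order have no variational operators \cite{FY}. In Section \ref{linear} the exceptions of odd order are determined by means of a remainder $N$, which is computed from $K$ in Theorem \ref{division}.

\begin{Theorem}\label{class}
For an evolution equation of odd order $n\geq3$ the following are equivalent.
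\begin{enumerate}
\item The equation is linearizable.
\item $N=0$.
\item Near a generic point, either a $t$-dependent contact transformation makes the equation linear, or $\CR$ has coordinates $(t,y,w,v,v_y,v_{yy},\ldots)$ in which $v$ satisfies \eqref{lin} and $w$ is the potential of a conservation law of \eqref{lin} of the form
$$w_y=a_2(t,y)v_y^2+a_1(t,y)v^2+a_0(t,y)v .$$
\end{enumerate}
\end{Theorem}

Together these theorems make problem \eqref{VOP} finite.

\begin{Corollary}\label{finite}
For an equation of odd order, linearizability is equivalent to finitely many differential identities on $K$. If they fail, $H^{1,2}(\CR)$ is the solution space of an explicit linear system for finitely many functions of finitely many variables. When $K$ is rational over $\mathbb Q$, its dimension at a generic point is therefore computable.
\end{Corollary}

Section \ref{first} treats equations with a first order operator, where more can be said.

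\begin{Theorem}\label{two}
Let $a(\xi_1,\xi_2)$ be the homogeneous part of highest degree of $\sum K_{u_iu_j}\xi_1^i\xi_2^j$. If $a(1,-1)\neq0$ and the equation has a first order variational operator, then it is not linearizable and $\dim H^{1,2}(\CR)\leq2$.
\end{Theorem}

It follows that $\dim H^{1,2}(\CR)=2$ for the Schwarzian KdV, potential Harry Dym and potential cylindrical KdV equations considered in \cite{FY}; see Example \ref{exKN}.

The earlier results known to us concern individual equations or families of operators. Symplectic operators can be computed from an ansatz \cite{KVV}, constructed by potentials and Miura maps \cite{NP}, or excluded by showing that no formal symplectic operator exists \cite{MSS,SV}. For the structures generated by a given recursion operator, the nonlocal terms are studied in \cite{MaN,Se}. Particular third order equations linearizable by a substitution are treated in \cite{MS,BG}.

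Our method builds on the symbolic calculus of Gelfand and Dickey \cite{GD}. The use of the polynomials $\sum\xi_i^n$ in classification is due to Sanders and Wang \cite{SW}, and poles along their zero sets appear as obstructions to integrability in \cite{ZS,MiN}. Here the expansion is made at a generic point of $\CR$, so the symbols have variable coefficients. We show that every non-linearizable equation produces a pole in a bounded range of degrees, and that this pole restricts the orders of all variational operators.

\section{Preliminaries}\label{prelim}

\subsection{Variational Operators}

Let $K$ be analytic on a connected open set, and write $K_i=\partial K/\partial u_i$, with $K_n\neq0$. On $\CR$, with coordinates $(t,x,u,u_1,\ldots)$, the total derivatives are
$$D=\partial_x+\sum u_{i+1}\partial_{u_i},\qquad T=\partial_t+\sum D^i(K)\partial_{u_i}.$$
In \eqref{lin} we have $D_y=(Dy)^{-1}D$ and $T_y=T-(Ty)D_y$. The contact form $\theta=du-u_1dx-Kdt$ satisfies $T\theta=F\theta$, where $F=\sum K_iD^i$.

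Let $\CF$ be the field of fractions of the germs, at a base point, of analytic functions of finitely many coordinates. When a differential equation has to be solved, we first move the base point to a nearby generic one. Let $\CD=\CF[D]$, and let $\KK=\ker D\subset\CF$ be the field of functions of $t$.

We use the following results of \cite[Theorem 1.1, Section 3]{FY}. There is an isomorphism $\Vop\cong H^{1,2}(\CR)$. These spaces vanish if $n$ is even. If $n$ is odd, $S$ is a variational operator if and only if $S^*=-S$ and
\begin{equation}\label{inv}
T(S)+SF+F^*S=0 .
\end{equation}
In particular $S$ has odd order. From now on $n=2r+1\geq3$, and $\Vop$ is the real vector space of skew-adjoint solutions $S\in\CD$ of \eqref{inv}. The operators defined on a connected open set embed in this space.

\subsection{Symbols}

An $m$-{\bf symbol} is a formal sum $f=\sum_{j\leq j_0}f_j$, where $f_j\in\CF\otimes{\mathbb R}(\xi_1,\ldots,\xi_m)$ is homogeneous of degree $j$. The largest $j$ with $f_j\neq0$ is $\deg f$. We always put
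$$\xi_0=-(\xi_1+\cdots+\xi_m).$$
Polynomial symbols are the multilinear differential operators $f(X_1,\ldots,X_m)$, with $\xi_i$ acting as $D$ on $X_i$. The $1$-symbols are the pseudo-differential operators. Substitution of a symbol $h(\eta_1,\ldots,\eta_s)$ in the first argument of $f$ is defined by
$$f\circ_1h=\sum_{l\geq0}\frac1{l!}(\partial_1^lf)(\eta_1+\cdots+\eta_s,\xi_2,\ldots,\xi_m)\,D^lh,$$
where $\partial_i=\partial/\partial\xi_i$ and $D$ acts on coefficients. The operations $\circ_i$ are similar. We write symbols as operators and abbreviate $X_i$ to $i$, as in $f(h(1,2),3)$. For a $1$-symbol $S$ we write $Sf$ for $S\circ_1f$.

To $f$ we attach the form $\int X_0f(X_1,\ldots,X_m)$, where $\int$ denotes the class modulo total derivatives. Interchanging $X_0$ and $X_1$ replaces $f$ by
$$f^\tau=\sum_{l\geq0}\frac{(-1)^l}{l!}(\partial_1^lD^lf)(\xi_0,\xi_2,\ldots,\xi_m).$$
Associativity and integration by parts hold for all symbols. Indeed, in each degree they are universal identities between finitely many derivatives, and they hold for polynomials.

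Let $A\in\CD$ have leading term $K_nD^n$, and put
$$\CT f=T(f)+\sum_if\circ_iF,\qquad \CL_Af=\CT f-Af,\qquad \CL=\CL_F,\qquad \CL^*=\CL_{-F^*}.$$
Thus $\CL^*$ is the time derivative of a form whose arguments all satisfy $TX_i=FX_i$. It commutes with permutations of the arguments, and \eqref{inv} reads $\CL^*S=0$. We have the Leibniz rule
\begin{equation}\label{leib}
\CL_A(f\circ_ih)=(\CL_Af)\circ_ih+f\circ_i\CL h .
\end{equation}
For a polynomial symbol $f$, let $f'(\ldots;j)$ be obtained by taking the Fr\'echet derivative of its coefficients in the direction $X_j$. Since $T$ commutes with $d_V$,
\begin{equation}\label{diff}
(\CL_Af)'(\ldots;j)=\CL_A(f')+\sum_if(\ldots,K''(i,j),\ldots)-A'(f;j).
\end{equation}
Here $K''=\sum K_{u_iu_j}\xi_1^i\xi_2^j$. The symbol $K'''$ is defined in the same way.

\begin{Lemma}\label{bij}
Let $m\geq2$ and $G_m=\xi_0^n+\cdots+\xi_m^n$. Then $\CL_A$ multiplies the top component of an $m$-symbol by $K_nG_m$, and it is bijective on $m$-symbols.
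\end{Lemma}

\begin{proof}
We have $\CL_A=K_nG_m+\CL_1$, where $\CL_1$ raises degrees by at most $n-1$. Since $G_m\neq0$, the inverse is given by a geometric series.
\end{proof}

Poles are taken along complex hypersurfaces. For a linear form $\lambda$, let $\nu_\lambda(f_j)$ be the order of the pole of $f_j$ along $\lambda=0$, with zeros counted negatively, and put
$$\deg_\lambda f=\sup_j\,\big(j+\nu_\lambda(f_j)\big).$$
This is not increased by $\partial_i$, $D$ or $T$. Hence it is subadditive under substitution, when each factor is regarded as a function of all the variables. A $1$-symbol evaluated at $\lambda$ has $\deg_\lambda=0$.

\subsection{Resonances}

We regard $G_2$ as a function on the projective line and $G_3$ as a function on the projective plane. Let $p_{ij}$ be the point $\xi_i=\xi_j=0$ of the plane, for $0\leq i<j\leq3$.

\begin{Lemma}\label{res}
\begin{enumerate}
\item $\xi_0,\xi_1,\xi_2$ are simple factors of $G_2$.
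\item If $G_2(\alpha,\beta)=0$ and $\alpha\beta\neq0$, then $G_2(\alpha,-\beta)\neq0$.
\item The only irreducible factor of $G_3$ vanishing at $p_{ij}$ is $\xi_i+\xi_j$, and it is simple.
\end{enumerate}
\end{Lemma}

\begin{proof}
The stated linear forms are factors because $n$ is odd, and the differentials of $G_2$ and $G_3$ are nonzero at the points in question. This gives (1) and (3). If $\alpha\beta\neq0$ and ${\rm Re}(\alpha\bar\beta)\geq0$, then
$$|\alpha+\beta|^n\geq(|\alpha|^2+|\beta|^2)^{n/2}>|\alpha|^n+|\beta|^n,$$
so $G_2(\alpha,\beta)\neq0$. This gives (2).
\end{proof}

Write
$$G_2=\xi_0\xi_1\xi_2\,G_2^\circ,\qquad G_3=\Xi\,G_3^\circ,\qquad \Xi=(\xi_0+\xi_1)(\xi_0+\xi_2)(\xi_0+\xi_3).$$
The linear factors of $G_2^\circ$ will be called {\bf resonant}.

\begin{Lemma}\label{poleord}
Let $m\in\{2,3\}$, and let $\lambda$ be one of the forms $\xi_i$, $\xi_i+\xi_j$. Then $\deg_\lambda\CL^{-1}f\leq\deg_\lambda f-n+1$ for every $m$-symbol $f$.
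\end{Lemma}

\begin{proof}
We use the geometric series in Lemma \ref{bij}. If $\lambda\nmid G_m$, division by $G_m$ lowers $\deg_\lambda$ by $n$, and $\CL_1$ raises it by at most $n$. If $\lambda\mid G_m$, division lowers it by $n-1$, so we must show that $\CL_1$ raises it by at most $n-1$. The only terms of $\CL_1f$ whose coefficients have degree $n$ in $\xi$ are
$$\frac1{l!}D^l(K_n)\sum_{i=1}^m\xi_i^n\partial_i^lf,\qquad l\geq1 .$$
Up to sign, $\lambda=\sum_{i\in I}\xi_i$ with $I\subset\{1,\ldots,m\}$ and $|I|\leq2$. The most singular part of the displayed term contains the factor $\sum_{i\in I}\xi_i^n$, which is divisible by $\lambda$.
\end{proof}

\section{A Canonical Form for $K''$}\label{canon}

If $K''=0$ the equation is linear, and we put $N=0$. Assume from now on that $K''\neq0$. By Lemma \ref{bij} there are unique symbols $\Gamma$ and $\Phi$ with
\begin{equation}\label{GP}
\CL\Gamma=-K'',\qquad \CL\Phi=-K'''-\sum_{\rm cyc}\Gamma(K''(1,2),3),
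\end{equation}
and both are symmetric. They are the quadratic and cubic terms of the formal transformation which linearizes the equation near a solution. Put $g=\deg\Gamma=\deg K''-n$, so that $-n\leq g\leq n$. Lemma \ref{poleord} gives
\begin{equation}\label{bounds}
\deg_{\xi_i}\Gamma\leq g+1,\qquad \deg\Phi\leq2n,\qquad \deg_\lambda\Phi\leq2n+2\quad\text{for }\lambda\mid\xi_0\Xi .
\end{equation}

\subsection{Division with Remainder}

Let $\sigma=\xi_1+\xi_2$ and $\pi=\xi_1\xi_2$. If $E$ is a $1$-symbol, then $E\pi^i$ is the $2$-symbol $E(\sigma)\pi^i$. Every symmetric polynomial $2$-symbol is uniquely of the form $\sum\kappa_j\pi^j$ with $\kappa_j\in\CD$.

\begin{Theorem}\label{division}
There are unique finite sums $\Gamma^+=\sum_{i\geq0}E_i\pi^i$ and $N=\sum_{j=0}^{r-1}N^{(j)}\pi^j$, whose coefficients are $1$-symbols, such that
$$-K''=\CL\Gamma^++N .$$
Moreover $\deg\Gamma^+\leq g$, and $E_i=0$ for $2i>g+1$.
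\end{Theorem}

\begin{proof}
Write $K''=\sum\kappa_j\pi^j$ and $\CT\pi^i=\sum_jA_{ij}\pi^j$. The top component of $\CT\pi^i$ is $K_n\pi^i(\xi_1^n+\xi_2^n)$. Hence $A_{ij}$ has order at most $n+2i-2j$, it vanishes for $j>i+r$, and $A_{i,i+r}$ has order exactly $1$. With $\dot E=T(E)-FE$, the required identity is
\begin{equation}\label{rec}
\begin{aligned}
E_iA_{i,i+r}&=-\kappa_{i+r}-\dot E_{i+r}-\sum_{l>i}E_lA_{l,i+r}&&(i\geq0),\\
N^{(j)}&=-\kappa_j-\dot E_j-\sum_lE_lA_{lj}&&(j<r).
\end{aligned}
\end{equation}
The first line determines the $E_i$ by descending induction, and shows that $E_i$ has order at most $g-2i$. The nonzero $E_i$ of highest index is $-\kappa_{i+r}A_{i,i+r}^{-1}$, which has order at least $-1$. Thus $2i\leq g+1$.
\end{proof}

Put
$$\Gamma^-=\Gamma-\Gamma^+=\CL^{-1}N,\qquad d=\deg\Gamma^-\leq g,$$
with $d=-\infty$ if $N=0$. Note that $\deg_{\xi_i}\Gamma^\pm\leq g+1$.

\begin{Lemma}\label{depth}
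\begin{enumerate}
\item For $j>d$, the component $\Gamma_j$ has poles only along $\xi_0$. If $N\neq0$, then $\Gamma_d$ has a pole along another factor of $G_2$.
\item If $d<g$, then $g\leq3$ and $E_i=0$ for $i>2$, and $Q\Gamma^+$ is a polynomial for some nonzero $Q\in\CD$.
\item If $N\neq0$, then $\deg N=n+d\geq-14$.
\item Suppose that $N\neq0$, $d<g$, and $\Gamma_d$ is regular along $\xi_1$. Then $d\geq-n-3$, and $\Gamma^-_d$ has a pole of order at most $6$ along $\xi_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\Gamma^-_d=N_{n+d}/(K_nG_2)$. The numerator has degree less than $r$ in $\pi$, while $G_2/\sigma$ has degree $r$ in $\pi$.

(2) If $d<g$, then $\sigma\Gamma_g$ is a polynomial, by (1) and Lemma \ref{res}. Its product with $-K_nG_2/\sigma$ is the top component of $K''$. In each variable, $K''$ has degree at most $n$ and $G_2/\sigma$ has degree $n-2$. Therefore $\sigma\Gamma_g$ has degree at most $2$ in each variable. This gives $g\leq3$, and so $E_i=0$ for $i>2$.

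For a finite set $\mathcal E$ of $1$-symbols, let $I(\mathcal E)$ be the left ideal $\{Q\in\CD: Q\mathcal E\subset\CD\}$. Let $\ell(\mathcal E)$ be its codimension over $\CF$; when finite, this is the order of a generator. There are three rules.
\begin{itemize}
\item Adjoining an element of $\CD+\sum_{E\in\mathcal E}E\CD$ does not change $\ell$.
\item Adjoining $EA^{-1}$, where $E\in\mathcal E$ and $A\in\CD$ has order $1$, adds at most $1$. The new condition is $QE\in\CD A$.
\item Adjoining $\dot E$ for all $E$ in a subset $\mathcal E'\subset\mathcal E$ adds at most $\ell(\mathcal E')$. Indeed $Q\dot E=T(QE)-(\CT Q)E$, and $Q\mapsto\CT Q$ is an $\CF$-linear map $I(\mathcal E)\to\CD/I(\mathcal E')$.
\end{itemize}
When $d<g$, these rules and \eqref{rec} give
$$\ell(E_2)\leq1,\qquad\ell(E_2,E_1)\leq3,\qquad\ell(E_2,E_1,E_0)\leq7,\qquad\ell(N^{(j)})\leq14 .$$
This completes (2).

(3) A nonzero $E$ has order at least $-\ell(E)$, which proves (3) when $d<g$. If $d=g$, then $\deg N=\deg K''\geq0$.

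(4) Here $N_{n+d}$ is divisible by $\pi$. It therefore involves only the $N^{(j)}$ with $j\geq1$, and $r\geq2$. Now \eqref{rec} gives $\ell(E_2,E_1)\leq2$, and then $\ell(E_2,E_1,\dot E_2,\dot E_1,E_0)\leq5$. So $\ell(N^{(j)})\leq5$ for $j\geq1$. Hence $\sigma^5N_{n+d}/\pi$ is a polynomial, and both claims follow.
\end{proof}

\subsection{The Derivatives of a Variational Operator}

The next lemma says that a conserved form becomes constant in the linearizing coordinates.

\begin{Lemma}\label{ident}
Let $S\in\CD$ satisfy \eqref{inv}, and let $\omega(0,1)=\int X_0SX_1$. Then
\begin{align}
\omega'(0,1;2)&=\omega(0,\Gamma(1,2))+\omega(\Gamma(0,2),1),\label{I}\\
\omega''(0,1;2,3)&=\omega(0,\Phi(1,2,3))+\omega(\Phi(0,2,3),1)+Q_2+Q_3,\label{II}
\end{align}
where $Q_2=\omega(\Gamma(0,2),\Gamma(1,3))$ and $Q_3=\omega(\Gamma(0,3),\Gamma(1,2))$.
\end{Lemma}

\begin{proof}
Differentiating $\CL^*\omega=0$ once and twice gives
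\begin{align*}
-\CL^*\omega'&=\omega(K''(0,2),1)+\omega(0,K''(1,2)),\\
-\CL^*\omega''&=\omega(K'''(0,2,3),1)+\omega(0,K'''(1,2,3))+\omega'(0,1;K''(2,3))\\
&\qquad+\sum_{(i,j)=(2,3),(3,2)}\big(\omega'(K''(0,i),1;j)+\omega'(0,K''(1,i);j)\big).
\end{align*}
By \eqref{leib} and \eqref{GP}, the first formula shows that the two sides of \eqref{I} have the same image under $\CL^*$. They are equal by Lemma \ref{bij}. Substituting \eqref{I} in the second formula gives the same conclusion for \eqref{II}.
\end{proof}

In terms of symbols, \eqref{I} is
\begin{equation}\label{Isym}
S'=S\Gamma+\Gamma^\tau\circ_1S .
\end{equation}
These identities are linear over $\KK$. Let $V$ be the $\KK$-span of $\Vop$. For every $S\in V$, skew-adjointness shows that
\begin{equation}\label{poly}
S\Gamma-(S\Gamma)^\tau\quad\text{and}\quad S\Phi-(S\Phi)^\tau+Q_2+Q_3\quad\text{are polynomials.}
\end{equation}

\section{Linearizable Equations}\label{linear}

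In the next three lemmas we assume that $N=0$. Then $\Gamma=E_0+E_1\pi+E_2\pi^2$. By Lemma \ref{depth}, the operators $Q\in\CD$ for which $Q\Gamma$ is a polynomial form a nonzero left ideal. Let $P=D^p+b_1D^{p-1}+\cdots$ be its generator, and put $B=P\Gamma$.

Since $\CT B=(\CT P)\Gamma-PK''$, we have $\CT P=\bar FP$ for some $\bar F\in\CD$ with leading term $K_nD^n$. With $\bL=\CL_{\bar F}$ this gives
\begin{equation}\label{PB}
\bL P=0,\qquad \bL B=-PK'' .
\end{equation}
We may regard a polynomial symbol $\Theta(1;2)$ as an operator acting on $X_1$ whose coefficients are contact $1$-forms, by putting $X_2=\theta$.

\begin{Lemma}\label{conn}
The symbol $P\Phi$ is a polynomial. There is a differential operator $\Theta$, whose coefficients are contact $1$-forms, such that
\begin{equation}\label{Theta}
P'=B+\Theta P,\qquad d_V\bar F=T(\Theta)+[\Theta,\bar F].
\end{equation}
\end{Lemma}

\begin{proof}
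Let $U=P'-B$. Applying \eqref{diff} to \eqref{PB} gives $\bL U=\bar F'(PX_1;2)$ and
\begin{align*}
\bL B'(1,2;3)={}&\bar F'(B(1,2);3)-PK'''-P'(K''(1,2);3)\\
&-B(K''(1,3),2)-B(1,K''(2,3)).
\end{align*}
By \eqref{leib}, $\bL\big(U(\Gamma(1,2);3)\big)=\bar F'(B(1,2);3)-U(K''(1,2);3)$. The difference of these two expressions is $\bL(P\Phi)$, and so
$$P\Phi=B'(1,2;3)-U(\Gamma(1,2);3).$$
The right side has poles only along $\xi_1+\xi_2$, and the left side is symmetric. Therefore both are polynomials. It follows that the coefficient of each $D^iX_3$ in $U(\,\cdot\,;3)$ lies in $\CD P$, so $U=\Theta P$. The formula for $\bL U$ now gives the second equation in \eqref{Theta}.
\end{proof}

Given $y$, write $\theta_h=dh-(D_yh)dy-(T_yh)dt$ for the contact form of a function $h$.

\begin{Lemma}\label{subst}
There are functions $y,v$ satisfying \eqref{lin}, and a function $f\neq0$, such that $P\theta=f\theta_v$.
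\end{Lemma}

\begin{proof}
Let $\Sigma=\varrho D^j+\cdots$ have coefficients which are contact forms of positive degree, with $\varrho\neq0$. Then $T(\Sigma)+[\Sigma,\bar F]$ has order exactly $n+j-1$. Its leading coefficient $jD(K_n)\varrho-nK_nD\varrho$ is nonzero because $D$ raises the order of a contact form.

By \eqref{Theta}, this shows that $\Theta=\vartheta_1D+\vartheta_0$. Equation \eqref{Theta} also says that $\nabla=d_V-\Theta$ commutes with $T-\bar F$. Hence so does the differential operator $\nabla^2$, and the same observation gives $\nabla^2=0$. That is, $d_V\vartheta_i=\vartheta_1\wedge D\vartheta_i$ for $i=0,1$. Since $B$ is symmetric, $\alpha=P\theta$ satisfies $\nabla\alpha=0$. With $\eta=dx+\vartheta_1$ we obtain, modulo $dt$,
$$d\eta\equiv\eta\wedge D\vartheta_1,\qquad d\vartheta_0\equiv\eta\wedge D\vartheta_0,\qquad d\alpha\equiv\eta\wedge D\alpha+\vartheta_0\wedge\alpha .$$
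These forms depend on finitely many variables. The Frobenius theorem gives $y$ with $Dy\neq0$ and $dy\equiv(Dy)\eta$. The Poincar\'e lemma then gives $f$ and $v$ with $\vartheta_0\equiv d\log f$ and $f^{-1}\alpha\equiv dv$ modulo $dt,dy$. A contact form is determined by its class modulo $dt,dy$. Therefore $\nabla(fh)=f\theta_h$ for every function $h$, and $\alpha=\nabla(fv)=f\theta_v$.

Write $f^{-1}(T-\bar F)f=T_y-\sum\lambda_iD_y^i$. This operator preserves the functions of $(t,y)$, because $T-\bar F$ preserves $\ker\nabla$. Applying it to powers of $y$ shows that $\lambda_i=\lambda_i(t,y)$. Since $(T-\bar F)\alpha=0$, the function $T_yv-\Lambda v$ depends only on $(t,y)$. We remove it by subtracting from $v$ a particular solution, given by the Cauchy--Kovalevskaya theorem.
\end{proof}

\begin{Lemma}\label{pone}
We have $p\leq1$. If $p=1$, then $P=c^{-1}D\circ c$ for a function $c\in\CF$.
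\end{Lemma}

\begin{proof}
Let $p\geq1$. By \eqref{PB}, the equations $P^*\chi=0$ and $T\chi=-\bar F^*\chi$ are compatible. Adjoin to $\CF$ a fundamental system $\chi_1,\ldots,\chi_p$ of solutions. The operator $P$ still generates the ideal above, since that ideal is defined by linear equations over $\CF$. For $\chi\in\ker P^*$, define $C_\chi$ by
$$c_\chi(1,2)=\int\chi B(1,2)=\int X_1C_\chi X_2 .$$
The operator $C_\chi$ is self-adjoint, and it has order at most $4$ because $B$ has degree at most $2$ in $\pi$. It is nonzero for $\chi\neq0$. Otherwise $\chi B=DB_1$ and $\chi P=DP_1$ with $B_1,P_1$ polynomial, and $P_1\Gamma=B_1$ contradicts the minimality of $p$.

Let $\chi=\chi_a$. For a polynomial symbol $h$ we have $\CL^*\int\chi h=\int\chi\bL h$. Hence $\CL^*c_\chi=0$, and
$$\CL^*\int\chi\,(P\Phi)=-\sum_{\rm cyc}c_\chi(K''(1,2),3)=\CL^*\sum_{\rm cyc}c_\chi(\Gamma(1,2),3).$$
By Lemmas \ref{bij} and \ref{conn}, the form $\sum_{\rm cyc}c_\chi(\Gamma(1,2),3)$ is a polynomial. Its three terms can have poles only along three different linear forms, so each is a polynomial. Thus $P$ is a right factor of every $C_\chi$.

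The coefficient of $D^{n+3}$ in $\CL^*C_{\chi_a}=0$ shows that the coefficients of $D^4$ in the $C_{\chi_a}$ all satisfy the same first order linear equation in $D$. If $p\geq2$, some nonzero $C_\chi$ therefore has order at most $2$. Then $p=2$, and this $C_\chi$ is a function times $P$.

Next write $P^{-1}=\sum Y_aD^{-1}\chi_a$ with $PY_a=0$. Take the residue, that is the coefficient of $D^{-1}$, in the identity $P^{-1}P'=P^{-1}B+P^{-1}\Theta P$ between operators acting on $X_1$. The residue of a commutator is a total derivative, so
$$\int b_1'(X_2)=\sum_a\int Y_aC_{\chi_a}X_2=\sum_a\int X_2C_{\chi_a}Y_a=0 .$$
Hence ${\bf E}(b_1)=0$, and $b_1=Dc/c$ for some $c\in\CF$. This proves the assertion for $p=1$.

Suppose $p=2$. A self-adjoint multiple $\tilde cP$ satisfies $D\tilde c=b_1\tilde c$, so $C=cP$ is one of the $C_\chi$. The operators $(\CL^*)^jC$ lie in $\CD$, and they are combinations of $C_{\chi_1},C_{\chi_2}$ with coefficients annihilated by $D$. By the Wronskian criterion their $\KK$-span is finite dimensional. Solving a linear differential equation in $t$ gives a basis of this span which satisfies \eqref{inv}. Hence \eqref{Isym} holds for $C$, and
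$$cB+\Gamma^\tau\circ_1(cP)=C'=cB+(d_Vc+c\Theta)P .$$
So $\Gamma^\tau$ is a polynomial. Then $\Gamma$ is a polynomial and $p=0$, a contradiction.
\end{proof}

\begin{proof} (Theorem \ref{class}) Clearly (3) implies (1). Assume (1), and write $\theta_v=A\theta$ with $0\neq A\in\CD$. Define $\bar F$ by $T-\bar F=T_y-\Lambda$, and put $\Theta=(d_Vy)D_y$. The map $h\mapsto\theta_h=(d_V-\Theta)h$ commutes with $T_y-\Lambda$. Hence $\CT A=\bar FA$, and the second equation of \eqref{Theta} holds. Equation \eqref{diff} gives
$$\bL(A'-\Theta A)=-AK''=\bL(A\Gamma).$$
So $A\Gamma$ is a polynomial, $\Gamma$ has poles only along $\xi_0$, and $N=0$ by Lemma \ref{depth}. By analyticity this holds at every base point.

Now assume (2), and take $y,v$ from Lemma \ref{subst}. Write $v_i=D_y^iv$. If $p=0$, then $du-u_1dx\equiv f(dv-v_1dy)$ modulo $dt$, which defines a contact transformation.

Let $p=1$ and $Y=1/c$. From $PY=0$ and \eqref{PB} we get $P(TY-FY)=0$. After multiplying $c$ by a function of $t$, we may therefore assume that $TY=FY$. Subtract from the prolonged symmetry $Y\partial_u$ a multiple of $D$, to obtain a vector field $Z$ with $Zt=Zy=0$. It commutes with $D_y$ and $T_y$, and $Zv=f^{-1}PY=0$. The forms $dt,dy,\theta,dv_i$ are a coframe, so there are coordinates $(t,y,w,v,v_1,\ldots)$ with $Z=\partial_w$. The functions $\rho=D_yw$ and $T_yw$ do not depend on $w$. Hence they form a conservation law of \eqref{lin}.

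Add to $w$ a function of $(t,y,v_i)$ so that the order $m$ of $\rho$ is minimal. We show that $m\leq1$; this is the classical obstruction found by Hilbert \cite{Hi}. If $m\geq2$, minimality gives $\partial^2\rho/\partial v_m^2\neq0$. Put
$$\beta=\theta_w-\sum_{i<m}\mu_i\theta_{v_i},\qquad \mu_i=\sum_{j>i}(-D_y)^{j-i-1}\frac{\partial\rho}{\partial v_j}.$$
Both $D_y\beta$ and $D_y(c\theta)$ are multiples of $\theta_v$. The difference $\beta-c\theta$ annihilates $Z$, so it is a combination of the $\theta_{v_i}$, and therefore it vanishes. Since $\mu_i$ has order exactly $2m-1-i$, the functions $t,y,w,v_i,\mu_i$, $i<m$, are independent. Thus $dt\wedge\beta\wedge(d\beta)^m\neq0$. This contradicts $dt\wedge\theta\wedge(d\theta)^2=0$.

Finally, conservation laws of \eqref{lin} are at most quadratic, as in \cite{PS}. Indeed, $\delta\rho/\delta v$ is annihilated by $T_y+\Lambda^*$. Differentiating twice and applying Lemma \ref{bij} to the linear equation shows that its second Fr\'echet derivative vanishes. So $\delta\rho/\delta v$ is affine of order at most $2$, and $\rho$ has the form in (3) up to a total derivative, which we absorb in $w$.
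\end{proof}

\section{Variational Operators and the Poles of $\Gamma$}\label{cubic}

In this section $N\neq0$. By Lemma \ref{depth} there are two cases.

\smallskip
{\bf Case A.} $\Gamma_d$ has a pole, necessarily simple, along $\xi_1$ and along $\xi_2$.

{\bf Case B.} $\Gamma_d$ is regular along $\xi_1$ and $\xi_2$, and has a resonant pole.
\smallskip

By an {\bf order} we now mean the order of a nonzero element of $V$. Put $q=\xi_1^2+\xi_1\xi_2+\xi_2^2$.

\begin{Lemma}\label{W}
Let $S\in V$ have order $k$, and let $W=(S\Gamma)_{k+d}$.
\begin{enumerate}
\item Away from $\xi_0=0$, the functions $W$ and $\Gamma_d$ have the same poles. The poles of $W$, with their multiplicities, are invariant under permutations of $\xi_0,\xi_1,\xi_2$.
\item If there is a second order $k'\neq k$, the resonant poles of $\Gamma_d$ are simple and lie on $q=0$. If there is such a pole, then $6$ divides $k-k'$.
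\end{enumerate}
\end{Lemma}

\begin{proof}
The components of $S\Gamma$ of degree greater than $k+d$ have poles only along $\xi_0$, and those of $(S\Gamma)^\tau$ only along $\xi_1$. By \eqref{poly} they are all polynomials. Hence $W(\xi_1,\xi_2)-W(\xi_0,\xi_2)$ is a polynomial. Moreover $W$ is symmetric, and $W-s_k\sigma^k\Gamma_d$ has poles only along $\xi_0$. This proves (1).

It also shows that $\xi_0^k\Gamma_d(\xi_1,\xi_2)-\xi_1^k\Gamma_d(\xi_0,\xi_2)$ has no resonant poles. Comparing $k$ and $k'$, neither has $\big((\xi_0/\xi_1)^{k-k'}-1\big)\Gamma_d$. So a resonant pole of $\Gamma_d$ is simple, and $(\xi_0/\xi_1)^{k-k'}=1$ there. By symmetry $|\xi_0|=|\xi_1|=|\xi_2|$ at the pole, so $\xi_0/\xi_1$ is a primitive cube root of unity. Since $k$ and $k'$ are odd, (2) follows.
\end{proof}

The next lemma takes care of the dependence of the operators on $t$.

\begin{Lemma}\label{rank}
The dimension of $\Vop$ is the number of orders.
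\end{Lemma}

\begin{proof}
Elements of $\Vop$ which are independent over $\mathbb R$ are independent over $\KK$. To see this, take a shortest relation with one coefficient equal to $1$, and apply $\CL^*$. It remains to show that if $S,\tilde S\in V$ have the same order, then the ratio $c$ of their leading coefficients lies in $\KK$.

Write $\tilde S=SR$ with $R=c+c_1D^{-1}+\cdots$. Let $\lambda=\xi_2$ in Case A, and let $\lambda$ be a resonant pole of $\Gamma_d$ in Case B. Modulo symbols regular along $\lambda$, equation \eqref{Isym} gives
$$SR\Gamma\equiv-\Gamma^\tau\circ_1(SR)\equiv S\Gamma\circ_1R .$$
So $\Gamma\circ_1R-R\Gamma$ is regular along $\lambda$. In degree $d-1$ this says that
$$D(c)\,\partial_1\Gamma_d+c_1(\xi_1^{-1}-\sigma^{-1})\Gamma_d$$
is regular along $\lambda$. In Case B, $\partial_1$ raises the order of the pole, so $Dc=0$. In Case A the second term is regular, and the polar part of $\Gamma_d$ is a nonzero multiple of $\xi_1^{d+1}/\xi_2$. Thus $(d+1)Dc=0$. But $\sigma W$ is symmetric, and is finite and nonzero at $(1,-1)$, so its degree $k+d+1$ is even. Hence $d$ is even, and again $Dc=0$.
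\end{proof}

\begin{Theorem}\label{caseA}
In Case A there are at most four orders, and each is at most $n+17$.
\end{Theorem}

\begin{proof}
By Lemma \ref{W}, $W$ has a simple pole along each $\xi_i$. So \eqref{bounds} gives
$$k+d+1\leq\deg_{\xi_0}(S\Gamma)\leq g+1 .$$
In particular $d<g$, and Lemma \ref{depth} gives $k\leq3-d\leq n+17$.

If $\Gamma_d$ has no resonant pole, then $\xi_0\xi_1\xi_2W$ is a nonzero polynomial, and $-3\leq k+d\leq3$. At most four odd numbers $k$ satisfy this. If $\Gamma_d$ has a resonant pole and there are at least two orders, then $\xi_0\xi_1\xi_2qW$ is a nonzero polynomial, and $-5\leq k+d\leq3$. The orders are then congruent modulo $6$, so there are only two.
\end{proof}

\section{The Poles of $\Phi$ and the Dimension of $H^{1,2}(\CR)$}\label{quartic}

Let $e$ be the largest degree in which $\Phi$ has a pole along a factor of $G_3$, with $e=-\infty$ if there is none. If $e>-\infty$, fix an irreducible factor $C$ of $G_3$ along which $\Phi_e$ has a pole. Since $\Phi$ is symmetric, we may take $C\neq\xi_0+\xi_1$. Then $C(p_{01})\neq0$, by Lemma \ref{res}. The first lemma needs no assumption on $N$.

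\begin{Lemma}\label{one}
Let $e>-\infty$. If $k>2g+1-e$ is an order, then
\begin{equation}\label{rel}
\xi_0^k\,\Phi_e(\xi_1,\xi_2,\xi_3)-\xi_1^k\,\Phi_e(\xi_0,\xi_2,\xi_3)\quad\text{is regular along }C .
\end{equation}
There is at most one such order.
\end{Lemma}

\begin{proof}
The poles of $Q_2$ lie on lines through $p_{02}$ or $p_{13}$. The only such factor of $G_3$ is $\lambda=\xi_0+\xi_2$. In $Q_2$ the operator $S$ is evaluated at $-\lambda$, so \eqref{bounds} gives $\deg_\lambda Q_2\leq2g+2$. Thus $Q_2$ is regular along all factors of $G_3$ in degrees greater than $2g+1$, and the same holds for $Q_3$. The component of degree $k+e$ in \eqref{poly} now gives \eqref{rel}.

If \eqref{rel} held for two values of $k$, then $\xi_0/\xi_1$ would be constant on $C$. Then $C$ would be a line through $p_{01}$, which it is not.
\end{proof}

For the rest of the argument assume Case B. We must show that $e$ is not too small. We first subtract from $\Phi$ the terms in which $\Gamma^+$ is substituted in $\Gamma^-$. For $\{i,j,l\}=\{1,2,3\}$ put
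$$M^{j}=\Gamma^-(\Gamma^+(i,l),j),\qquad \Psi=\Phi-M^1-M^2-M^3 .$$
The poles of $M^j$ lie on $G_2(\xi_0,\xi_j)=0$, which is a union of lines through $p_{0j}$. For $\lambda\mid\xi_0\Xi$ we have $\deg_\lambda M^j\leq2g+2$, and so
\begin{equation}\label{Mb}
\deg_\lambda M^j\leq2n+2,\qquad\deg_\lambda\Psi\leq2n+2 .
\end{equation}
From $\CL\Gamma^-=N$ and $\CL\Gamma^+=-K''-N$ we get
$$\CL\Psi=-K'''-\sum_{\rm cyc}\big(\Gamma^+(K''(1,2),3)+N(\Gamma^+(1,2),3)\big)+\sum_{\rm cyc}\Gamma^-(N(1,2),3).$$
The last sum has degree at most $n+2d$, and the other terms have poles only along $\xi_0\Xi$.

Put $e_*=\max(e,2d)$. In degrees greater than $e_*$, neither $\Phi$ nor any $M^j$ has a pole along $G_3^\circ$. Descending induction then shows that in these degrees $\Psi$ has poles only along $\xi_0\Xi$. In the next degree we obtain
\begin{equation}\label{top}
K_nG_3\Psi_{e_*}=\Upsilon+\varepsilon\sum_{\rm cyc}\Gamma^-_d(\xi_1+\xi_2,\xi_3)\,N_{n+d}(\xi_1,\xi_2).
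\end{equation}
Here $\Upsilon$ has poles only along $\xi_0\Xi$, and $\varepsilon$ is $1$ if $e_*=2d$ and $0$ otherwise.

\begin{Lemma}\label{e2d}
In Case B, if $V\neq0$ then $e\geq2d$.
\end{Lemma}

\begin{proof}
Suppose $e<2d$, so that $\varepsilon=1$. Let $(\alpha,\beta)$ be a resonant pole of $\Gamma^-_d$. By Lemma \ref{W}(1), so is $(-\alpha-\beta,\beta)$. Consider the point
$$z:\quad(\xi_0,\xi_1,\xi_2,\xi_3)=(\alpha,-\alpha,-\beta,\beta),$$
and the line $\lambda=\beta\xi_0-\alpha\xi_3$ joining $z$ to $p_{03}$. Since $\alpha+\beta\neq0$, this line is not a factor of $G_3$. The line joining $z$ to $p_{01}$ is the factor $\xi_0+\xi_1$ of $G_3$. By Lemma \ref{res}(2), $G_2(\xi_0,\xi_2)$ does not vanish at $z$. Let
$$h=\Psi_{2d}+M^1_{2d}=\Phi_{2d}-M^2_{2d}-M^3_{2d}.$$
By the first expression and \eqref{top}, a polar curve of $h$ through $z$ is either $\lambda$ or a factor of $G_3$. The second expression excludes the factors of $G_3$. Thus $\lambda$ is the only possible polar curve through $z$.

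Let $\mu\geq1$ be the order of the pole of $\Gamma^-_d(\xi_1+\xi_2,\xi_3)$ along $\lambda$. The summand written out in \eqref{top} is the only term there with a pole along $\lambda$, and $M^1$ has none. Hence $\lambda^\mu h$ has no polar curve through $z$, and so it is regular at $z$. Now
$$G_3=G_2(\xi_1,\xi_2)+G_2(\xi_1+\xi_2,\xi_3),$$
and the second term vanishes on $\lambda=0$. Since $N_{n+d}=K_nG_2\Gamma^-_d$, the restriction of $\lambda^\mu h$ to this line is
$$c\,\xi_3^{d+\mu}\,\Gamma^-_d(\xi_1,\xi_2),\qquad c\neq0,$$
with $c$ independent of $\xi$. Here $(\xi_1,\xi_2)$ are homogeneous coordinates on the line, and they equal $(-\alpha,-\beta)$ at $z$. So the restriction has a pole at $z$, a contradiction.
\end{proof}

\begin{Theorem}\label{caseB}
In Case B there are at most four orders, and each is at most $24n+16$.
\end{Theorem}

\begin{proof}
We may assume $V\neq0$. By Lemmas \ref{one} and \ref{e2d}, every order except possibly the largest satisfies
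\begin{equation}\label{small}
k\leq2g+1-e\leq2g+1-2d .
\end{equation}
The right side is $1$ if $d=g$. If $d<g$ it is at most $7-2d\leq2n+13$, by Lemma \ref{depth}.

Suppose there are five orders $k_1<\cdots<k_5$. Then $d<g$, and $k_4\leq7-2d$. By Lemma \ref{W}(2), $k_4\geq k_1+18$. By Lemmas \ref{W}(2) and \ref{depth}(4), $\sigma^6q\Gamma^-_d$ is a polynomial. Hence $d\geq-8$, which gives $k_4\leq23$ and $k_1\leq5$. On the other hand, the function $W$ of an operator of order $k_1$ is regular along all three $\xi_i$. So $qW$ is a nonzero polynomial, and $k_1+d\geq-2$. Then
$$k_1+18\leq k_4\leq7-2d\leq11+2k_1,$$
which gives $k_1\geq7$. This contradiction proves the first assertion.

It remains to bound an order $k$ which does not satisfy \eqref{small}, and which therefore satisfies \eqref{rel}. Write $G^\circ_{ij}=G_2^\circ(\xi_i,\xi_j)$, and let
$$\Pi=(\xi_0\xi_1\Xi)^{2n+2-e}\,G_3^\circ\,G^\circ_{01}G^\circ_{02}G^\circ_{03}G^\circ_{12}G^\circ_{13}.$$
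This polynomial is invariant under the interchange of $\xi_0$ and $\xi_1$. Since $e_*=e$, equations \eqref{Mb} and \eqref{top} show that $\Pi\Psi_e$ is a polynomial.

Among the factors of $G_3$, the function $M^j_e$ can have a pole only along $\xi_0+\xi_j$. It is a polynomial of degree at most $g+1$ in a third coordinate $\xi_l$, whose coefficients are homogeneous rational functions of $(\xi_0,\xi_j)$. Its polar part along $\xi_0+\xi_j$ is therefore a combination of the terms
$$\xi_l^b\,\xi_0^{e+a-b}(\xi_0+\xi_j)^{-a},\qquad 0\leq b\leq n+1,\quad 1\leq a\leq2n+2-e,$$
and $\Pi$ clears their denominators. So for each irreducible factor of $G_3$, the function $\Phi_e$ is the sum of a fraction with denominator $\Pi$ and a function regular along that factor.

Apply this to $C$ and to its image under the interchange. Modulo functions regular along $C$ we get
$$\Phi_e(\xi_1,\xi_2,\xi_3)\equiv\phi/\Pi,\qquad\Phi_e(\xi_0,\xi_2,\xi_3)\equiv\tilde\phi/\Pi,$$
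with homogeneous polynomials $\phi,\tilde\phi$. Let $C^\nu$ be the exact power of $C$ dividing $\Pi$. By \eqref{rel}, $\xi_0^k\phi$ lies in the ideal $(\xi_1^k,C^\nu)$. The polynomials $\xi_1^k,C^\nu,\xi_0$ have no common zero in the projective plane, so they form a regular sequence. Hence $\phi\in(\xi_1^k,C^\nu)$. Since $\Phi_e$ has a pole along $C$, the polynomial $\phi$ is not divisible by $C^\nu$. Therefore
$$k\leq\deg\phi=e+5(2n+2-e)+6(n-3)=16n-8-4e .$$
Finally $e\geq2d\geq-2n-6$, by Lemma \ref{depth}(4) if $d<g$, and because $g\geq-n$ if $d=g$. Thus $k\leq24n+16$.
\end{proof}

\begin{proof} (Theorem \ref{main} and Corollary \ref{finite}) We may assume that $n$ is odd. If the equation is not linearizable, then $N\neq0$ by Theorem \ref{class}. Theorem \ref{main} now follows from Lemma \ref{rank} and Theorems \ref{caseA} and \ref{caseB}.

By Lemma \ref{depth}(3), $N=0$ if and only if its components of degree at least $-14$ vanish. These are computed from \eqref{rec} in finitely many steps. If $S$ is a variational operator of order $k$, then \eqref{Isym} gives $\deg S'\leq k+n$. So when $N\neq0$, the unknowns in $S^*=-S$ and \eqref{inv} are the functions $s_i(t,x,u,\ldots,u_{25n+16})$ with $i\leq24n+16$. If $K$ is rational over $\mathbb Q$, this is a linear system with rational coefficients. The dimension of its solution space at a generic point is found from a Janet basis \cite{Sei}.
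\end{proof}

\begin{Remark}\label{smooth}
Let $K$ be analytic and not linearizable, and let $S$ have smooth coefficients. The bound on the order uses only that the leading coefficient of $S$ is invertible on some open set, so it still holds. Thus $S$ solves the linear system just described. Its space of analytic solutions is finite dimensional, so near a generic point the system is of finite type, and $S$ is analytic there.
\end{Remark}

\section{First Order Operators}\label{first}

A first order operator forces $\Phi$ to have a pole of high degree, and this leaves room for only one other order.

\begin{proof} (Theorem \ref{two}) The hypothesis on $a$ says that $\Gamma_g=-a/(K_nG_2)$ has a simple pole along $\xi_0$. For $S=s_1D+s_0$, the top component of $Q_2$ is
$$s_1(\xi_1+\xi_3)\,\Gamma_g(\xi_0,\xi_2)\,\Gamma_g(\xi_1,\xi_3).$$
It has degree $2g+1$ and a pole along $\xi_0+\xi_2$, where $Q_3$ is regular. By \eqref{poly}, $\Phi$ has a pole along a factor of $\Xi$ in some degree at least $2g$. Thus $e\geq2g$. If $N$ were zero, Lemma \ref{conn} would allow $\Phi$ to have poles only along $\xi_0$. So $N\neq0$, and the equation is not linearizable. By Lemma \ref{one} there is at most one order greater than $1$, and Lemma \ref{rank} completes the proof.
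\end{proof}

\section{Examples}

\begin{Example}\label{exKN}
The Schwarzian KdV equation
$$u_t=u_3-\frac{3u_2^2}{2u_1}$$
has the variational operators $u_1^{-1}Du_1^{-1}$ and $Du_1^{-1}Du_1^{-1}D$; see \cite{Do,FY}. Here $a=-3u_1^{-1}\xi_1^2\xi_2^2$, so Theorem \ref{two} gives $\dim H^{1,2}(\CR)=2$. This is the value suggested in the concluding section of \cite{FY}.

The result also holds for smooth operators, on each component of $u_1\neq0$. By Remark \ref{smooth}, on a dense open set such an operator is a combination of the two above with locally constant coefficients. These coefficients can be read off from the coefficients of $D^3$ and $D$. They are therefore smooth everywhere, and so they are constant.

The potential Harry Dym equation $u_t=u_3^{-1/2}$ and the potential cylindrical KdV equation $u_t=u_3+\frac12u_1^2-\frac u{2t}$ each have operators of orders $1$ and $3$ \cite{FY}. For these, $a$ is a nonzero multiple of $\xi_1^3\xi_2^3$ and of $\xi_1\xi_2$ respectively. So $\dim H^{1,2}(\CR)=2$ in both cases.
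\end{Example}

\begin{Example}\label{ex4}
For equation \eqref{four}, put $z=1/u_3$ and $z_i=D^iz$. Then
$$F=z^3D^3,\qquad Tz=z^3z_3+3z^2z_1z_2+6\epsilon z^2 .$$
The operator $S_0=D^3$ clearly satisfies \eqref{inv}. Let
$$J=zDz+2\epsilon(xD^{-1}+D^{-1}x),\qquad A=JD^2=zDzD^2+\epsilon(4xD-2).$$
Expanding the products gives
$$Dz^3D^2J-JD^2z^3D=hD+Dh=T(J),\qquad h=z^4z_3+3z^3z_1z_2+6\epsilon z^3 .$$
This is \eqref{inv} for $S_1=D^2JD^2$. Therefore all $S_j=S_0(S_0^{-1}S_1)^j$ are skew-adjoint and satisfy \eqref{inv}. The first four are
$$S_0=D^3,\qquad S_1=-A^*D^2,\qquad S_2=-A^*DA,\qquad S_3=-A^*(DJD)A .$$
They are differential operators, of orders $3,5,7,9$.

Let $\epsilon=1$, and suppose that $N=0$. By \eqref{poly} each $S_j\Gamma$, $j\leq3$, is then a polynomial, so $P$ is a common right factor of these four operators. Since $\Gamma_3$ is a nonzero multiple of $\pi^2/\sigma$, we have $P\neq1$. So the four operators annihilate a nonzero $\KK$-combination of $1,x,x^2$. But $\mu=A^*(1)=-D^2(zz_1)-6$ is nonzero, and
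$$S_1(1)=S_1(x)=S_2(1)=0,\qquad S_1(x^2)=S_2(x)=-2\mu,\qquad S_3(1)=4\mu .$$
There is no such combination. Hence the equation is not linearizable, and $\dim H^{1,2}(\CR)=4$.

With $y=u_2$, the function $x$ satisfies the KdV equation $x_t=x_{yyy}+6\epsilon xx_y$. The functions $v=xu_2-u_1$ and $w=u-xu_1+\frac12x^2u_2$ satisfy $v_y=x$ and $w_y=\frac12v_y^2$. So \eqref{four} is the KdV equation with potentials for its first two conservation laws, and the $S_j$ are the pullbacks of its weakly nonlocal symplectic structures \cite{MaN}. For $\epsilon=0$ these coordinates give the normal form in Theorem \ref{class}(3), and $S_j=D^2(zD)^{2j}D$ is a differential operator for every $j$. The exclusion of linearizable equations from Theorem \ref{main} is therefore necessary.
\end{Example}

\begin{Example}\label{exn}
For odd $n$, the equation $u_t=\exp(u_n)$ has the variational operator $D^n$. Here $g=n$. For $n\geq5$, Lemma \ref{depth}(2) gives $d=g$, so the equation is not linearizable. A bound in Theorem \ref{main}(2) must therefore grow at least linearly with $n$.
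\end{Example}

\section{Conclusions}

A scalar evolution equation with five independent variational operators, or with a single one of order greater than $24n+16$, is locally a linear equation or a quadratic potential of one. For all other equations of odd order, the variational operator problem reduces to a finite linear system whose solution space has dimension at most four.

Several questions remain. We do not know the optimal bound on the order. For $n=3$ only Case A occurs, so the optimal bound lies between $9$ and $20$. It would also be interesting to know whether every non-linearizable equation with $\dim H^{1,2}(\CR)=4$ arises from the KdV hierarchy as in Example \ref{ex4}. Finally, for systems the polynomials $G_m$ depend on the eigenvalues of the leading coefficient, and Lemma \ref{res} would have to be replaced.

\end{document}
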